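\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\spp}{\mathfrak S_p}
\newcommand{\zas}{\zeta^{\mathrm{as}}}
\newcommand{\cale}{\mathscr E}
\newcommand{\calf}{\mathscr F}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}

\title[Symmetry in linear forms in multiple zeta values]{A short proof of the symmetry theorem for linear forms in multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cresson, Fischler and Rivoal showed that antisymmetric well-poised multiple series can be expressed in terms of odd zeta values and antisymmetric multiple zeta values with odd arguments. We give a short, self-contained proof of their theorem by telescoping a product in an exterior algebra. The proof involves only convergent series, and it removes the parity assumption of the original statement.
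\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For integers $s_1\ge 2$ and $s_2,\ldots,s_p\ge 1$, the real number
$$
\zeta(s_1,\ldots,s_p)=\sum_{k_1>\cdots>k_p\ge 1}\frac{1}{k_1^{s_1}\cdots k_p^{s_p}}
$$
is called a \emph{multiple zeta value} of depth $p$ and weight $s_1+\cdots+s_p$. Much of what is known about the irrationality of these numbers concerns depth $1$. The theorems of Ap\'ery~\cite{Apery}, Ball--Rivoal~\cite{BR,Rivoal} and Zudilin~\cite{Zudilin} on odd zeta values can all be derived from series
\begin{equation}\label{eq:simple}
\sum_{k\ge 1}\frac{P(k)}{(k)_{n+1}^A},\qquad\text{where } (k)_{n+1}=k(k+1)\cdots(k+n).
\end{equation}
Even zeta values are eliminated by the \emph{well-poised} symmetry, which is still an ingredient of recent work such as~\cite{FLSZ}.

\begin{Th}[\cite{BR,Rivoal}]\label{th:one}
Let $n\ge 0$ and $A\ge 1$. If $P\in\Q[X]$ has degree at most $A(n+1)-2$ and $P(-n-X)=(-1)^{A(n+1)+1}P(X)$, then \eqref{eq:simple} belongs to
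$$
\calf_A=\Q+\sum_{3\le s\le A,\ s\text{ odd}}\Q\,\zeta(s).
$$
\end{Th}

The analogue of \eqref{eq:simple} in depth $p$ is
\begin{equation}\label{eq:multiple}
\sum_{k_1\ge\cdots\ge k_p\ge 1}\frac{P(k_1,\ldots,k_p)}{(k_1)_{n+1}^A\cdots(k_p)_{n+1}^A}.
\end{equation}
When it converges, its sum is a rational linear form in multiple zeta values~\cite{CFRalgo,Zlobin}. Cresson, Fischler and Rivoal~\cite{CFR} discovered that most of these values disappear if $P$ is antisymmetric and has the symmetry of Theorem~\ref{th:one} in each variable. For $p=2$ and $A=4$, for instance, only $1$, $\zeta(3)$, $\zeta(5)$ and $\zeta(7)$ remain. They proved this for even $n$, and expected it to hold for odd $n$ as well.

The purpose of this note is to give a short proof of their theorem, valid for every $n$. We argue by induction on $n$, treating all depths at once. The series \eqref{eq:multiple} is read off from ordered products $\cdots(1+v(2))(1+v(1))$ in an exterior algebra, and a single telescoping identity replaces $n$ by $n-1$ in such a product. For $n=0$ the theorem is immediate.

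We state the theorem and discuss earlier work in \S\ref{sec:statement}. The two tools, rational functions of one variable and ordered products, are set up in \S\ref{sec:rational} and \S\ref{sec:exterior}, and the induction is carried out in \S\ref{sec:proof}. These three sections rely on no outside result; Theorem~\ref{th:one} is reproved on the way. Section~\ref{sec:compl}, which is not needed for the proof, contains an example and the decoupled and regularized theorems of~\cite{CFR}.

\section{The statement}\label{sec:statement}

\subsection{Antisymmetric multiple zeta values}

Write $\eps_\sigma$ for the sign of a permutation $\sigma$. Following~\cite{CFR}, for $s_1,\ldots,s_d\ge 2$ we put
$$
\zas(s_1,\ldots,s_d)=\sum_{\sigma\in\mathfrak S_d}\eps_\sigma\,\zeta(s_{\sigma(1)},\ldots,s_{\sigma(d)}),
$$
with the value $1$ if $d=0$. For $A\ge1$ and $d\ge 0$, let $\cale_{A,d}$ be the $\Q$-vector space spanned by the products
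$$
\zeta(s_1)\cdots\zeta(s_q)\,\zas(s'_1,\ldots,s'_{q'})
$$
in which $q,q'\ge0$, all the $s_i$ and $s'_i$ are odd, and
$$
2q+q'\le d,\qquad 3\le s_i\le 2A-1,\qquad 3\le s'_i\le A.
$$
Since $\calf_{2A}=\calf_{2A-1}$, the definition gives
\begin{equation}\label{eq:filtration}
\cale_{A,d}\subset\cale_{A,d+1}\qquad\text{and}\qquad\calf_{2A}\cdot\cale_{A,d}\subset\cale_{A,d+2}.
\end{equation}

\subsection{Statement of the main result}

For even $n$, the following is Th\'eor\`eme~4 of~\cite{CFR}.

\begin{Th}\label{th:main}
Let $n\ge 0$ and $A,p\ge 1$ be integers. Suppose that $P\in\Q[X_1,\ldots,X_p]$ has degree at most $A(n+1)-2$ in each variable, and that
\begin{itemize}
\item[$(i)$] $P(X_{\sigma(1)},\ldots,X_{\sigma(p)})=\eps_\sigma P(X_1,\ldots,X_p)$ for every $\sigma\in\spp$;
\item[$(ii)$] for every $j$, the substitution $X_j\mapsto -n-X_j$ multiplies $P$ by $(-1)^{A(n+1)+1}$.
\end{itemize}
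Then the sum of the series \eqref{eq:multiple} belongs to $\cale_{A,p}$.
\end{Th}

\subsection{Links with earlier work}

The proof in~\cite{CFR} expands the summand into partial fractions in $p$ variables, regularizes the resulting divergent sums, and groups them into orbits of $(\Z/2\Z)^p\rtimes\spp$. It then runs a double induction, on the depth and on the positions of the poles. A further argument shows that the regularized values cancel. We keep one idea from that proof: poles can be moved by telescoping, at the cost of well-poised sums of depth $1$ with poles of order up to $2A$.

Fischler~\cite{Fischler} used representations of the same group to handle more general symmetries, but only for the depth $p$ part of the linear form. He described the proof in~\cite{CFR} as very complicated, and asked for one based on algebraic methods like his own. We know of no other proof of the full theorem.

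The algebraic tool used here is of a different kind, and is not new. Luque and Thibon \cite[\S4.2]{LT} generate antisymmetrized quasi-symmetric functions by an ordered product in an exterior algebra, which they compute with the Hausdorff formula. Our formulas \eqref{eq:rule} and \eqref{eq:base} below are special cases of their computation. They deduce Pfaffian identities of the type found by de Bruijn~\cite{dB} for integrals, and by Okada~\cite{Okada} and Stembridge~\cite{Stembridge} for sums; we shall not need these. What we add is the passage from $n$ to $n-1$, namely Lemma~\ref{lem:descent} and the identity~\eqref{eq:finite}.

\section{Rational functions of one variable}\label{sec:rational}

\subsection{Notation and reduction to determinants}

Let $V_{n,A}$ be the $\Q$-vector space of all $f\in\Q(X)$ such that
\begin{itemize}
\item[(a)] the poles of $f$ lie in $\{0,-1,\ldots,-n\}$ and have order at most $A$;
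\item[(b)] $f(X)=O(X^{-2})$ at infinity;
\item[(c)] $f(-n-X)=-f(X)$.
\end{itemize}
In particular, $V_{0,A}$ is spanned by the $X^{-s}$ with $s$ odd and $3\le s\le A$. Since $(-n-X)_{n+1}=(-1)^{n+1}(X)_{n+1}$, the elements of $V_{n,A}$ are exactly the functions $P(X)/(X)_{n+1}^A$ with $P$ as in Theorem~\ref{th:one}.

\begin{Lemma}\label{lem:det}
Let $P$ be as in Theorem~\ref{th:main}. Then $R=P/\prod_j(X_j)_{n+1}^A$ is a $\Q$-linear combination of determinants $\det(f_i(X_j))_{1\le i,j\le p}$ with $f_1,\ldots,f_p\in V_{n,A}$.
\end{Lemma}

\begin{proof}
Expand $P$ in powers of the $X_j+n/2$. By $(ii)$ and the degree bound, every exponent $m$ that occurs satisfies $m\equiv A(n+1)+1\pmod 2$ and $m\le A(n+1)-2$, so that $(X+n/2)^m/(X)_{n+1}^A\in V_{n,A}$. Thus $R$ is a $\Q$-linear combination of products $f_1(X_1)\cdots f_p(X_p)$ with $f_i\in V_{n,A}$. The antisymmetrization $\frac1{p!}\sum_\sigma\eps_\sigma\sigma$ fixes $R$, by $(i)$, and maps such a product to $\frac1{p!}\det(f_i(X_j))$.
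\end{proof}

\subsection{Passing from $n$ to $n-1$}

\begin{Lemma}\label{lem:descent}
Let $n\ge 1$ and $f\in V_{n,A}$. There is $g\in\Q(X)$, vanishing at infinity, whose poles lie in $\{0,-1,\ldots,1-n\}$ and have order at most $A$, such that
$$
f(X)=g(X)-g(-n-X).
$$
Moreover, the function $\widetilde f(X)=g(X)-g(1-n-X)$ belongs to $V_{n-1,A}$.
\end{Lemma}

\begin{proof}
Let $r(X)$ be the polar part of $f$ at $0$. By (c), the polar part of $f$ at $-n$ is $-r(-n-X)$. As $n\ne0$, the function
$$
g(X)=\tfrac12\big(f(X)+r(X)+r(-n-X)\big)
$$
therefore has no pole at $-n$. Its other properties follow at once from (a), (b) and (c).

The reflection $X\mapsto 1-n-X$ preserves $\{0,\ldots,1-n\}$ and changes the sign of $\widetilde f$, so $\widetilde f$ satisfies (a) and (c) with $n-1$ in place of $n$. Finally,
\begin{equation}\label{eq:difference}
f(X)-\widetilde f(X)=g(1-n-X)-g(-n-X)
\end{equation}
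is the difference of two translates of a rational function vanishing at infinity. It is therefore $O(X^{-2})$, which gives (b).
\end{proof}

\section{Ordered products in an exterior algebra}\label{sec:exterior}

\subsection{Rules of computation}

Let $\Lambda$ be the exterior algebra of $\R^p$, with generators $e_1,\ldots,e_p$ and product written by juxtaposition. The \emph{coefficients} of an element are its coordinates in the basis $e_{i_1}\cdots e_{i_d}$, $i_1<\cdots<i_d$. Elements of degree $1$ anticommute and have square zero. Elements of degree $2$ are central and nilpotent, so their exponentials are finite sums and satisfy $\exp(\alpha)\exp(\beta)=\exp(\alpha+\beta)$.

If $a$ and $b$ have degree $1$, then $\exp(ab)=1+ab$ and $(a+b)ab=0$, whence
\begin{equation}\label{eq:rule}
(1+a)(1+b)=(1+a+b)\exp(ab).
\end{equation}
For $x,y,z$ of degree $1$, this rule gives
$$
(1+x-z)(1+z)=(1+x)\exp(-zx),\qquad (1-y)(1+x)=(1+x-y)\exp(-yx).
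$$
Combining the two equalities, we obtain
\begin{equation}\label{eq:key}
1+x-y=(1-y)(1+x-z)(1+z)\exp(yx+zx).
\end{equation}

\subsection{The statement in terms of ordered products}

Given $f_1,\ldots,f_p\in V_{n,A}$, put $v(X)=\sum_i f_i(X)e_i$ and
$$
\Pi_N(v)=(1+v(N))\cdots(1+v(2))(1+v(1)).
$$
Expanding the product and using (b), we see that $\Pi_N(v)$ has a limit $\Pi(v)$ as $N\to\infty$. Its component of degree $d$ is the absolutely convergent series
\begin{equation}\label{eq:expansion}
\Pi(v)_d=\sum_{k_1>\cdots>k_d\ge 1}v(k_1)\cdots v(k_d).
\end{equation}

\begin{Th}\label{th:product}
For all $f_1,\ldots,f_p\in V_{n,A}$ and all $d\ge0$, the coefficients of $\Pi(v)_d$ belong to $\cale_{A,d}$.
\end{Th}

\subsection{Proof that Theorem~\ref{th:product} implies Theorem~\ref{th:main}}\label{subsec:implies}

By \eqref{eq:expansion}, the coefficient of $e_1\cdots e_p$ in $\Pi(v)$ is
$$
\sum_{k_1>\cdots>k_p\ge 1}\det(f_i(k_j))=\sum_{k_1\ge\cdots\ge k_p\ge 1}\det(f_i(k_j)),
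$$
since the determinant vanishes when two of the $k_j$ coincide. By Lemma~\ref{lem:det}, the series \eqref{eq:multiple} is a $\Q$-linear combination of such sums, and Theorem~\ref{th:product} places each of them in $\cale_{A,p}$.\qed

\section{Proof of Theorem~\ref{th:product}}\label{sec:proof}

\subsection{Depth $1$}

We first prove Theorem~\ref{th:one}, that is,
\begin{equation}\label{eq:depthone}
\sum_{k\ge1}f(k)\in\calf_A\qquad\text{for all } n\ge0,\ A\ge1 \text{ and } f\in V_{n,A}.
\end{equation}
This is clear for $n=0$. For $n\ge1$, summing \eqref{eq:difference} gives $\sum_{k\ge1}f(k)=\sum_{k\ge1}\widetilde f(k)+g(-n)$. Since $g(-n)\in\Q$ and $\widetilde f\in V_{n-1,A}$, the claim follows by induction.\qed

\subsection{Arbitrary depth}\label{subsec:general}

We use the same induction on $n$, with the sum replaced by a product.

If $n=0$, then $v(X)=\sum_s a_sX^{-s}$, where $s$ runs through the odd integers in $[3,A]$ and each $a_s$ has degree $1$ and rational coefficients. The $a_s$ anticommute, so \eqref{eq:expansion} becomes
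\begin{equation}\label{eq:base}
\Pi(v)_d=\sum_{s_1,\ldots,s_d}\zeta(s_1,\ldots,s_d)\,a_{s_1}\cdots a_{s_d}
=\sum_{s_1<\cdots<s_d}\zas(s_1,\ldots,s_d)\,a_{s_1}\cdots a_{s_d}.
\end{equation}
The coefficients of this element belong to $\cale_{A,d}$.

Now let $n\ge1$. Lemma~\ref{lem:descent} associates functions $g_i$ and $\widetilde f_i$ with each $f_i$. Put
$$
w(X)=\sum_i g_i(X)e_i,\qquad \widetilde v(X)=\sum_i\widetilde f_i(X)e_i,\qquad y_k=w(-n-k)\quad(k\ge0).
$$
The $y_k$ are well defined, have rational coefficients, and tend to $0$. For $k\ge1$ we have $v(k)=w(k)-y_k$ and $\widetilde v(k)=w(k)-y_{k-1}$. Hence \eqref{eq:key}, with $x=w(k)$, $y=y_k$ and $z=y_{k-1}$, reads
$$
1+v(k)=(1-y_k)\,(1+\widetilde v(k))\,(1+y_{k-1})\,\exp(h(k)),
$$
where
$$
h(X)=w(-n-X)\,w(X)+w(1-n-X)\,w(X).
$$
Multiply these equalities for $k=N,\ldots,1$, in this order. The exponentials are central and $(1+y_k)(1-y_k)=1$, so the product telescopes:
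\begin{equation}\label{eq:finite}
\Pi_N(v)=(1-y_N)\,\Pi_N(\widetilde v)\,(1+y_0)\,\exp\Big(\sum_{k=1}^N h(k)\Big).
\end{equation}

For $m\in\{n,n-1\}$ and $i<j$, the coefficient of $e_ie_j$ in $w(-m-X)\,w(X)$ is
$$
g_i(-m-X)\,g_j(X)-g_j(-m-X)\,g_i(X).
$$
Its poles lie in $\{0,\ldots,-m\}$ and have order at most $2A$, it is $O(X^{-2})$, and it changes sign under $X\mapsto-m-X$. In other words, it belongs to $V_{m,2A}$. By \eqref{eq:depthone}, the series $\eta=\sum_{k\ge1}h(k)$ converges to an element of degree $2$ with coefficients in $\calf_{2A}$. Letting $N\to\infty$ in \eqref{eq:finite}, we get
\begin{equation}\label{eq:limit}
\Pi(v)=\Pi(\widetilde v)\,(1+y_0)\,\exp(\eta).
\end{equation}
Thus $\Pi(v)_d$ is a sum of terms $\Pi(\widetilde v)_{d-2q}\,\eta^q/q!$ and $\Pi(\widetilde v)_{d-2q-1}\,y_0\,\eta^q/q!$. The induction hypothesis applies to $\widetilde v$, so by \eqref{eq:filtration} all these terms have their coefficients in $\cale_{A,d}$. This proves Theorem~\ref{th:product}, and with it Theorem~\ref{th:main}.\qed

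\section{Complements}\label{sec:compl}

\subsection{An example with $n$ odd}

Take $n=1$, $A=4$, $p=3$ and
$$
S=\sum_{k_1\ge k_2\ge k_3\ge1}\ \prod_{i=1}^3\frac{k_i+\frac12}{(k_i)_2^4}\ \prod_{i<j}(k_i-k_j)(k_i+k_j+1).
$$
By Vandermonde's formula the summand is $\frac18\det(\varphi_i(k_j))$, where $\varphi_i(X)=(2X+1)/(X)_2^{i+1}$. Let $g_i(X)=X^{-i-1}$ and $f_i(X)=g_i(X)-g_i(-1-X)$. Then $\varphi_1=f_1$, $\varphi_2=f_2-f_1$ and $\varphi_3=f_3-2\varphi_2$, so $8S$ is the coefficient of $e_1e_2e_3$ in $\Pi(v)$. Here $\widetilde v=2X^{-3}e_2$, $y_0=e_1-e_2+e_3$ and
$$
h=(\varphi_2+2X^{-5})\,e_1e_2+\varphi_3\,e_1e_3-(\varphi_3+2X^{-7})\,e_2e_3 .
$$
Hence $\Pi(\widetilde v)=1+2\zeta(3)e_2$, and the coefficients of $\eta$ are
$$
\eta_{12}=2\zeta(3)-2+2\zeta(5),\qquad \eta_{13}=5-4\zeta(3),\qquad \eta_{23}=4\zeta(3)-5-2\zeta(7).
$$
Formula \eqref{eq:limit} gives $8S=\eta_{23}-(2\zeta(3)-1)\eta_{13}+\eta_{12}$, that is,
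$$
S=-\tfrac14-\zeta(3)+\tfrac14\zeta(5)+\zeta(3)^2-\tfrac14\zeta(7).
$$
This agrees with the value recorded in \cite[\S2.2]{CFR}.

\subsection{The decoupled theorem}

Drop hypothesis $(i)$ in Theorem~\ref{th:main}. The proof of Lemma~\ref{lem:det} still writes $R$ as a $\Q$-linear combination of products $f_1(X_1)\cdots f_p(X_p)$ with $f_i\in V_{n,A}$. By \eqref{eq:depthone}, the sum of $R$ over all $k_1,\ldots,k_p\ge1$ is then a $\Q$-linear combination of products of $p$ elements of $\calf_A$. This is Th\'eor\`eme~2 of~\cite{CFR}.

\subsection{The regularized theorem}

Let $H_N=\sum_{k=1}^N1/k$. For all $s_1,\ldots,s_d\ge1$ there is a unique polynomial $Q$ such that, for every $\eps>0$,
$$
\sum_{N\ge k_1>\cdots>k_d\ge1}\frac1{k_1^{s_1}\cdots k_d^{s_d}}=Q(H_N)+O_\eps(N^{-1+\eps});
$$
see \cite[Corollaire 2.1.8]{Racinet}. Put $\zeta_*(s_1,\ldots,s_d)=Q(0)$. Define $\cale^*_{A,d}$ like $\cale_{A,d}$, but with $\zeta_*$ in place of $\zeta$ and with $s'_i=1$ allowed.

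Suppose now that $P$ satisfies $(i)$ and $(ii)$ and has degree at most $A(n+1)-1$ in each variable. Lemmas~\ref{lem:det} and~\ref{lem:descent} remain true, with the same proofs, if (b) is weakened to $f=O(X^{-1})$. The identity \eqref{eq:finite} is unchanged, and the coefficients of $h$ still lie in the original spaces $V_{n,2A}+V_{n-1,2A}$. Since $\Pi_N(\widetilde v)=O(\log^pN)$, while $y_N$ and $\sum_{k>N}h(k)$ are $O(1/N)$, we obtain
$$
\Pi_N(v)=\Pi_N(\widetilde v)\,(1+y_0)\,\exp(\eta)+O(N^{-1}\log^pN).
$$
Start the induction of \S\ref{subsec:general} from the truncated form of \eqref{eq:base}, in which $s=1$ is now allowed, and conclude as in \S\ref{subsec:implies}. It follows that the part $k_1\le N$ of \eqref{eq:multiple} equals $Q_P(H_N)+O_\eps(N^{-1+\eps})$, for a polynomial $Q_P$ with $Q_P(0)\in\cale^*_{A,p}$. This is Th\'eor\`eme~5 of~\cite{CFR}, again for every~$n$.

The paper~\cite{CFR} also gives information on the individual coefficients of these linear forms, in particular on their denominators. It is not part of the main theorem, and we have not reproved it.

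\end{document}
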